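\documentclass{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\ccon}{Con_c}
\DeclareMathOperator{\Idc}{Id_c}
\DeclareMathOperator{\supp}{supp}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\urp}{Uniform Refinement Property}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{WT}{Wehrung's Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[A semilattice without uniform refinement]%
{An explicit distributive semilattice\\
without uniform refinement}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
F.~Wehrung proved that a certain distributive semilattice, of any
prescribed size $\kappa\geq\aleph_2$, is not the congruence semilattice
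of a congruence splitting lattice, nor a weakly distributive image of
one. The hard step is to show that it fails the \emph{Uniform
Refinement Property}. We give a short, self-contained proof of this
theorem.

The idea is to consider the functions on cubic monomials that have the
form $f(xyz)=g(x)+g(y)+g(z)$ with finitely many exceptions, where $g$ is
constant outside a finite set. The supports of the nonnegative ones form
a distributive semilattice, in which uniform refinement is refuted by
three divisibility tests. The same tests apply to Wehrung's original
semilattice. We also derive the consequences for sectionally
complemented lattices and for ideals of rings.
\end{abstract}

\maketitle

\section*{Introduction}

In \cite{NonMeas}, F.~Wehrung associates with each cardinal
$\kappa\geq\aleph_2$ a bounded distributive semilattice $S_\kappa$ of
size $\kappa$ which is out of reach of E.~T. Schmidt's method
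\cite{Schm} for representing congruence lattices. In
\cite[Theorem 3.3, Lemma 3.4, Corollary 3.5]{URP} he isolates the
obstruction and obtains the following result:

\begin{WT}
Let $\kappa\geq\aleph_2$ and let $L$ be a congruence splitting lattice.
\begin{itemize}
\item[\rm (a)] The semilattice $\ccon L$ satisfies the \urp.

\item[\rm (b)] The \urp\ fails at the largest element of $S_\kappa$.

\item[\rm (c)] No weakly distributive homomorphism $\ccon L\to S_\kappa$
has the largest element of $S_\kappa$ in its range. In particular,
$\ccon L\not\cong S_\kappa$.
\end{itemize}
\end{WT}

The difficulty lies in (b), for which \cite{URP} refers the reader to
the proof of \cite[Theorem 2.15]{NonMeas}. Other semilattices with this
property were found later. M.~Plo\v s\v cica and J.~T\r uma \cite{PT}
use a free distributive extension of a semilattice. Plo\v s\v cica,
T\r uma, and Wehrung \cite{PTW} use the congruence semilattice of a free
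lattice. Their argument, extended in \cite{TW,RTW}, selects three
indices by Kuratowski's Free Set Theorem \cite{Kura}, retracts onto the
corresponding generators, and then computes with congruences of a free
product of two chains and of $M_3$ or $N_5$. The solution of the
Congruence Lattice Problem \cite{CLP,Ruz} excludes all lattices, for the
semilattice of \cite{PT}, by a considerably longer argument.

In this paper, we replace the analysis of a free object by a concrete
semilattice of sets, $T_\kappa$. It is distributive because a triangular
linear system has a unique solution (Lemma~\ref{L:Finite}). It fails the
\urp\ because the mean of two nonnegative numbers is zero only if both
are (Theorem~\ref{T:Fail}). No functor, retraction, or computation in an
auxiliary lattice is needed. Since $S_\kappa$ is defined by generators
and relations, it maps to $T_\kappa$, and this yields (b). We thus prove
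the whole Theorem, both for $S_\kappa$ and with $T_\kappa$ in its place.
Only definitions are taken from \cite{NonMeas,URP}.

Our contribution is the example and the resulting proof of (b). The use
of Kuratowski's theorem goes back to \cite{NonMeas}, and the arguments of
Section~\ref{S:CS} are condensed from \cite{URP,TW}. The closest
relatives of $T_\kappa$ known to us are the cube of finite Boolean
semilattices in \cite{TW}, and the dimension groups with an order-unit of
index two in \cite{Index,Defects}. The group of \cite{Index} is again a
free object, while that of \cite{Defects} has size $\aleph_3$ and comes
from a cube by the theory of condensates \cite{GW}. For the treatment of
representation problems through concrete spaces of points, see also
Plo\v s\v cica \cite{Plos}.

\section*{Notation and terminology}

By a semilattice we mean a join-semilattice; its operation is written
$+$ in the abstract and $\cup$ for semilattices of sets. It is
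\emph{distributive} if, whenever $a_0+a_1=b_0+b_1$, some $2\times2$
matrix has row sums $a_0,a_1$ and column sums $b_0,b_1$. A homomorphism
$\mu\colon S\to S'$ of semilattices is \emph{weakly distributive} if each
equation $\mu(\varepsilon)=a+b$ gives rise to a decomposition
$\varepsilon=\alpha+\beta$ with $\mu(\alpha)\leq a$ and
$\mu(\beta)\leq b$. Surjectivity is not required.

For a lattice $L$, we write $\Theta(u,v)$ for the congruence generated by
the pair $(u,v)$, and $\ccon L$ for the semilattice of finitely generated
congruences. We call $L$ \emph{congruence splitting} if, whenever
$u\leq v$ and $u\equiv v\pmod{\alpha\vee\beta}$ for congruences $\alpha$
and $\beta$, there are $s,t\in[u,v]$ with
\[
s\vee t=v,\qquad s\equiv u\pmod\alpha,\qquad t\equiv u\pmod\beta.
\]
A lattice with zero is \emph{atomistic} if its elements are all finite
joins of atoms.

Vector spaces are over $\QQ$, and $V^+$ is the positive cone of a
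partially ordered vector space $V$. Spaces of functions are ordered
pointwise. The \emph{support} $\supp f$ of a function $f$ is the set of
points where it does not vanish.

\section{Sets of cubic monomials}\label{S:Mon}

Let $\Omega$ be a set of commuting indeterminates, of infinite
cardinality $\kappa$. Let $M$ be the set of all monomials $xyz$, where
$x,y,z\in\Omega$ need not be distinct. For a finite set
$F\subset\Omega$, let $M_F$ be the finite set of those monomials whose
three letters lie in~$F$.

\begin{definition}\label{D:T}
Let $V_F$ be the space of all functions $f\colon M\to\QQ$ for which there
is a function $g\colon\Omega\to\QQ$, constant on $\Omega\setminus F$,
such that
\[
f(xyz)=g(x)+g(y)+g(z)\qquad\text{whenever }xyz\notin M_F.
\]
Put $T_F=\{\supp f\colon f\in V_F^+\}$, and then
$V=\bigcup_FV_F$ and $T_\kappa=\bigcup_FT_F$.
\end{definition}

Both unions are directed, since $V_F$ increases with $F$. As
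$\supp(f+f')=\supp f\cup\supp f'$ for $f,f'\geq0$, the sets $T_F$ and
$T_\kappa$ are semilattices under union.

For $f\in V_F$, $x,y\in\Omega$, and $z\notin F$, the definition gives
\begin{equation}\label{Eq:Mean}
f(xyz)=\tfrac12\bigl(f(x^2z)+f(y^2z)\bigr).
\end{equation}
Hence, for $U\in T_F$, $x,y\in\Omega$, and $z\notin F$,
\begin{equation}\label{Eq:Test}
xyz\in U\quad\Longleftrightarrow\quad x^2z\in U\ \text{ or }\ y^2z\in U.
\end{equation}

\begin{lemma}\label{L:Finite}
Each $V_F$ is isomorphic, as an ordered vector space, to a finite power
of $\QQ$. The semilattice $T_\kappa$ is distributive, bounded, and of
size $\kappa$.
\end{lemma}

\begin{proof}
Fix $w\in\Omega\setminus F$ and put
$P=M_F\cup\{x^2w\colon x\in F\cup\{w\}\}$. The values of $f\in V_F$ on
$M_F$ are unconstrained, and the system
\[
3g(w)=f(w^3),\qquad 2g(x)+g(w)=f(x^2w)\quad(x\in F)
\]
has a unique solution for any right-hand sides. Thus restriction is a
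linear bijection $V_F\to\QQ^P$.

Take $m\in M\setminus M_F$ and replace by $w$ each of its letters not in
$F$. The result has the form $xyw$ with $x,y\in F\cup\{w\}$. For every
$f\in V_F$ we have $f(m)=f(xyw)$, which by \eqref{Eq:Mean} is the mean of
the values of $f$ at the points $x^2w$ and $y^2w$ of $P$. So $f\geq0$ as
soon as $f\geq0$ on $P$, which proves the first assertion. Moreover, for
such $f$, the set $\supp f$ is determined by its intersection with $P$.

Therefore $U\mapsto U\cap P$ is an isomorphism from $T_F$ onto the
semilattice of all subsets of $P$. Being a directed union of distributive
subsemilattices, $T_\kappa$ is distributive. It is a union of $\kappa$
finite sets, and it contains $\varnothing$, $M$, and all singletons.
\end{proof}

For $x\in\Omega$, put $f_x(m)=\min\{1,\frac12\deg_xm\}$. Then
$f_x\in V_{\{x\}}$: take $g$ equal to $\frac12$ at $x$ and to $0$
elsewhere. The constant function $1$ also lies in $V_{\{x\}}$, and
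$0\leq f_x\leq1$. Hence $T_\kappa$ contains the two sets
\begin{align*}
A_x&=\supp f_x=\{m\in M\colon x\text{ divides }m\},\\
B_x&=\supp(1-f_x)=\{m\in M\colon x^2\text{ does not divide }m\},
\end{align*}
whose union is $M$.

\section{Failure of the \urp}\label{S:Fail}

\begin{definition}[{\cite[Definition 2.1]{URP}}]\label{D:URP}
A semilattice $S$ has the \emph{\urp} at $e\in S$ if every system of
equations $a_i+b_i=e$ ($i\in I$) in $S$ admits elements
$a_i^*,b_i^*,c_{ij}\in S$ such that, for all $i,j,k\in I$,
\begin{itemize}
\item[(i)] $a_i^*\leq a_i$, $b_i^*\leq b_i$, and $a_i^*+b_i^*=e$;

\item[(ii)] $c_{ij}\leq a_i^*$, $c_{ij}\leq b_j^*$, and
$a_i^*\leq a_j^*+c_{ij}$;

\item[(iii)] $c_{ik}\leq c_{ij}+c_{jk}$.
\end{itemize}
It \emph{satisfies} the \urp\ if this is so for every $e\in S$.
\end{definition}

From now on, we assume that $\kappa\geq\aleph_2$. This is used only
through the following case of Kuratowski's theorem \cite{Kura}, whose
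standard proof we include.

\begin{lemma}\label{L:Kura}
Let $F(x,y)$ be a finite subset of $\Omega$, for all $x,y\in\Omega$. Then
there are distinct $x,y,z\in\Omega$ with $z\notin F(x,y)$,
$y\notin F(x,z)$, and $x\notin F(y,z)$.
\end{lemma}

\begin{proof}
Take subsets $\Omega_0\subset\Omega_1$ of $\Omega$ of sizes $\aleph_0$
and $\aleph_1$. Choose $z\in\Omega\setminus\Omega_1$ outside all $F(p,q)$
with $p,q\in\Omega_1$. Next, choose $y\in\Omega_1\setminus\Omega_0$
outside all $F(p,z)$ with $p\in\Omega_0$. Last, choose $x\in\Omega_0$
outside $F(y,z)$.
\end{proof}

\begin{theorem}\label{T:Fail}
Let $h\colon S\to T_\kappa$ be a homomorphism of semilattices and let
$e\in S$. Suppose that for each $x\in\Omega$ there is a decomposition
$e=a_x+b_x$ with $h(a_x)=A_x$ and $h(b_x)=B_x$. Then the \urp\ fails
at~$e$.
\end{theorem}

\begin{proof}
We use each decomposition in both orders. Thus, for each $x\in\Omega$,
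take a new index $x'$ and put $a_{x'}=b_x$ and $b_{x'}=a_x$. Suppose that
the resulting system admits elements as in Definition~\ref{D:URP}, and
put
\[
C_{xy}=h(c_{xy'}),\qquad D_{xy}=h(c_{x'y}),\qquad E_{xy}=h(c_{xy}).
\]
By (i) and (ii) we have $c_{ij}\leq a_i,b_j$ and
$e=a_i^*+b_i^*\leq a_j+c_{ij}+b_i$. By (iii) we have
$c_{xz}\leq c_{xy'}+c_{y'z}$. Applying $h$, we obtain, for all
$x,y,z\in\Omega$,
\begin{gather}
C_{xy}\subseteq A_x\cap A_y,\qquad D_{yz}\subseteq B_y\cap B_z,\qquad
A_z\cup E_{xz}\cup B_x=M,\label{Eq:Bounds}\\
E_{xz}\subseteq C_{xy}\cup D_{yz}.\label{Eq:Triangle}
\end{gather}
Choose finite sets $F(x,y)$ such that $C_{xy}$, $D_{xy}$, and $E_{xy}$
belong to $T_{F(x,y)}$, and let $x,y,z$ be given by Lemma~\ref{L:Kura}.
We now combine \eqref{Eq:Test} and \eqref{Eq:Bounds} three times.
\begin{itemize}
\item Since $z\notin F(x,y)$, $x^2z\notin A_y$, and $y^2z\notin A_x$, we
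have $xyz\notin C_{xy}$.

\item Since $x\notin F(y,z)$, $y^2x\notin B_y$, and $z^2x\notin B_z$, we
have $xyz\notin D_{yz}$.

\item Since $x^2y\notin A_z\cup B_x$, we have $x^2y\in E_{xz}$. As
$y\notin F(x,z)$, it follows that $xyz\in E_{xz}$.
\end{itemize}
This contradicts \eqref{Eq:Triangle}.
\end{proof}

Informally, at the point $xyz$ the functions $f_x$, $f_y$, $f_z$ behave
like three pairwise exclusive events of probability $\frac12$ each. This
impossible configuration is familiar from E.~Specker's paper \cite{Spec}.

We now recall how $S_\kappa$ is defined in \cite{NonMeas}. Let $W_0$ be
the partially ordered vector space with generators $e$ and $p_x$
($x\in\Omega$) and relations $0\leq p_x\leq e$. The space $W_{n+1}$ is
obtained from $W_n$ by freely adjoining interpolants: each quadruple
$u_0,u_1\leq v_0,v_1$ of $W_n$ receives a new generator $t$, subject to
$u_0,u_1\leq t\leq v_0,v_1$. Let $W$ be the direct limit of the $W_n$.
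Then $S_\kappa$ is the maximal semilattice quotient of the monoid $W^+$.
Every element of $W$ lies below a multiple of $e$, so the class of $e$ is
the largest element of $S_\kappa$.

\begin{corollary}\label{C:Fail}
Both $T_\kappa$ and $S_\kappa$ fail the \urp\ at their largest element.
\end{corollary}

\begin{proof}
For $T_\kappa$, let $h$ be the identity in Theorem~\ref{T:Fail}.

For $S_\kappa$, define a positive linear map $\varphi\colon W\to V$ as
follows. On $W_0$, put $\varphi(e)=1$ and $\varphi(p_x)=f_x$. Suppose
that $\varphi$ is defined on $W_n$, and let $t$ be the generator attached
to $u_0,u_1\leq v_0,v_1$. The images of these four elements lie in some
$V_F$, which is a lattice by Lemma~\ref{L:Finite}. Let $\varphi(t)$ be
the join of $\varphi(u_0)$ and $\varphi(u_1)$ in that lattice. The
relations of $W_{n+1}$ are respected, so $\varphi$ extends to $W_{n+1}$.

The map $u\mapsto\supp\varphi(u)$ is a monoid homomorphism from $W^+$ to
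the semilattice $T_\kappa$, so it induces a homomorphism
$h\colon S_\kappa\to T_\kappa$. Apply Theorem~\ref{T:Fail} to the classes
of $e$, $p_x$, and $e-p_x$.
\end{proof}

This proves part (b) of Wehrung's Theorem.

\section{Congruence splitting lattices}\label{S:CS}

The next proof follows \cite[Theorem 3.3]{URP} and
\cite[Section 1]{TW}. By working in a finite power of the lattice, we
avoid the reduction to principal congruences.

\begin{theorem}\label{T:CS}
Let $L$ be a congruence splitting lattice and let
$\mu\colon\ccon L\to S$ be a weakly distributive homomorphism. Then $S$
has the \urp\ at every element of the range of $\mu$.
\end{theorem}

\begin{proof}
Let $e=\mu(\varepsilon)$, and write
$\varepsilon=\bigvee_{r<n}\Theta(u_r,v_r)$, where $n\geq1$ and $u\leq v$
in $L^n$. For $p,q\in L^n$, put
\[
d(p,q)=\mu\Bigl(\bigvee_{r<n}\Theta(q_r,p_r\vee q_r)\Bigr).
\]
The argument of $\mu$ is the least congruence of $L$ modulo which
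$p\leq q$ holds in every coordinate. Hence $d$ is order-preserving in
$p$, order-reversing in $q$, and satisfies the triangle inequality
$d(p,q)\leq d(p,s)+d(s,q)$. Also, $d(v,u)=e$.

Let $a_i+b_i=e$ for $i\in I$. Write $\varepsilon=\alpha_i\vee\beta_i$
with $\mu(\alpha_i)\leq a_i$ and $\mu(\beta_i)\leq b_i$. Splitting in
each coordinate, we find $s_i,t_i\in[u,v]$ with $s_i\vee t_i=v$,
$s_i\equiv u\pmod{\alpha_i}$, and $t_i\equiv u\pmod{\beta_i}$. Joining
the last relation with $s_i$ gives $v\equiv s_i\pmod{\beta_i}$. Put
\[
a_i^*=d(s_i,u),\qquad b_i^*=d(v,s_i),\qquad c_{ij}=d(s_i,s_j).
\]
Then $a_i^*\leq\mu(\alpha_i)\leq a_i$ and
$b_i^*\leq\mu(\beta_i)\leq b_i$, so that $a_i^*+b_i^*\leq e$.
Monotonicity gives $c_{ij}\leq a_i^*,b_j^*$. The remaining conditions,
\[
e\leq b_i^*+a_i^*,\qquad a_i^*\leq c_{ij}+a_j^*,\qquad
c_{ik}\leq c_{ij}+c_{jk},
\]
are instances of the triangle inequality.
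\end{proof}

Taking for $\mu$ the identity, we obtain part (a) of Wehrung's Theorem.
Theorem~\ref{T:CS} and Corollary~\ref{C:Fail} together give part (c),
which completes the proof:

\begin{corollary}\label{C:Main}
Let $S$ be $S_\kappa$ or $T_\kappa$, and let $L$ be a congruence
splitting lattice. Then the largest element of $S$ is not in the range of
any weakly distributive homomorphism $\ccon L\to S$.\qed
\end{corollary}

For completeness, we check that this covers the classes of lattices for
which the theorem was designed (compare \cite[Proposition 3.2]{URP}).

\begin{proposition}\label{P:Classes}
Sectionally complemented lattices, relatively complemented lattices,
atomistic lattices, and direct limits of such lattices are congruence
splitting.
\end{proposition}

\begin{proof}
These lattices have property (C) of \cite{URP}: given $a\leq b$ and $c$,
one can pass from $a$ to $b$ in finitely many steps of the form
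$w\mapsto w\vee z$ with $w\wedge z\leq c$. In the first two cases one
step suffices, with $z$ a complement of $a$ in $[0,b]$ or in
$[a\wedge c,b]$. In the third, add missing atoms of $b$ one at a time. In
a direct limit, lift $a\leq b$ and $c$ to some stage and take the image
of the steps found there.

Now let $u\leq v$ with $u\equiv v\pmod{\alpha\vee\beta}$. There is a
finite sequence $(w_r)$ from $u$ to $v$ in which each step is collapsed
by $\alpha$ or by $\beta$. Replacing $w_r$ by
$(w_0\vee\dots\vee w_r)\wedge v$, we make it increasing. Since congruence
classes are convex, we may subdivide it by (C), and so assume that
$w_{r+1}=w_r\vee z_r$ with $w_r\wedge z_r\leq u$. A congruence that
collapses the $r$-th step identifies $z_r=w_{r+1}\wedge z_r$ with
$w_r\wedge z_r$, hence $u\vee z_r$ with $u$. Let $s$ be the join of $u$
and the $z_r$ whose step is collapsed by $\alpha$, and let $t$ be the
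join of $u$ and the other $z_r$. Then $s\vee t=v$,
$s\equiv u\pmod\alpha$, and $t\equiv u\pmod\beta$.
\end{proof}

\section{Application to ideals of rings}\label{S:Rings}

For an associative unital ring $R$, let $\Idc R$ be the semilattice of
its finitely generated two-sided ideals. It is shown in
\cite[Corollary 4.5]{URP}, through the lattice of principal right ideals,
that $\Idc R\not\cong S_\kappa$ when $R$ is von Neumann regular. A direct
computation gives this without regularity. (That some distributive
semilattice is not of the form $\Idc R$ for any ring $R$ already follows
from \cite{RTW}.)

\begin{proposition}\label{P:Rings}
For every unital ring $R$, the semilattice $\Idc R$ has the \urp\ at its
largest element. Hence it is isomorphic neither to $S_\kappa$ nor to
$T_\kappa$.
\end{proposition}

\begin{proof}
Let $a_i+b_i=R$ in $\Idc R$, for $i\in I$. Choose $s_i\in a_i$ with
$1-s_i\in b_i$, and let $a_i^*$, $b_i^*$, and $c_{ij}$ be the ideals
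generated by $s_i$, $1-s_i$, and $(1-s_j)s_i$, respectively. Condition
(i) of Definition~\ref{D:URP} and the inclusions
$c_{ij}\subseteq a_i^*\cap b_j^*$ are clear. The other two conditions
follow from the identities
\begin{align*}
s_i&=s_js_i+(1-s_j)s_i,\\
(1-s_k)s_i&=(1-s_k)\cdot(1-s_j)s_i+(1-s_k)s_j\cdot s_i.
\end{align*}
The last assertion now follows from Corollary~\ref{C:Fail}.
\end{proof}

\end{document}
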